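# An eigenvector proof that rigidly symmetric C\*-algebras are type I

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Samei and Wiersma proved that the projective tensor product of two C\*-algebras is symmetric if and only if one of them is type I. We give a short, elementary proof. If neither algebra is type I, we write down a self-adjoint sum of sixteen elementary tensors and an eigenvector for it with eigenvalue $i$. The same eigenvector gives their refinement for Schatten-class tensor products. We also prove the corresponding theorem for the operator space projective tensor product.

## 1. Introduction

A Banach $*$-algebra is *symmetric* if $\operatorname{Sp}(x^*x)\subset[0,\infty)$ for every element $x$. Write $\odot$ for the algebraic tensor product and $\otimes_\gamma$ for the projective one. A Banach $*$-algebra $A$ is *rigidly symmetric* if $A\otimes_\gamma B$ is symmetric for every C\*-algebra $B$.

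**Theorem A.** *Let $A$ and $B$ be C\*-algebras. Then $A\otimes_\gamma B$ is symmetric if and only if $A$ or $B$ is type I.*

### Previous work

Kugler [Ku] proved the "if" part in 1979. Lee, Samei and Wiersma [LSW, Theorem 1.1] proved the converse, answering a question of Leptin and Poguntke [LP]. Theirs is the only proof I know. It uses:

- new tensor products built by operator space interpolation;
- rapid decay and the Haagerup property for the free group $\mathbb F_2$;
- a spectral interpolation theorem of Samei and Wiersma;
- Blackadar's theorem [Bl], which builds on Glimm's theorem and produces $C^*_r(\mathbb F_2)$ as a subquotient of any non-type I algebra.

For $\otimes_\gamma$ alone, one could shorten their argument using [LSW, Example 1.2]. That route still needs Blackadar's theorem and the non-symmetry of $\ell^1(\mathbb F_2)$.

### What is new

We use none of these results. From functional calculus, the GNS construction and a three-term recurrence, we obtain an explicit form of the converse.

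**Theorem B.** *If neither $A$ nor $B$ is type I, there are $a_1,\dots,a_8\in A$ and $b_1,\dots,b_8\in B$ such that the spectrum in $A\otimes_\gamma B$ of the self-adjoint element*
$$h=\sum_{j}\big(a_j\otimes b_j+a_j^*\otimes b_j^*\big)$$
*contains the closed unit disc. In particular, $-1\in\operatorname{Sp}(h^*h)$.*

Sections 2–4 prove Theorem B, including the part of Glimm's construction that is needed. Section 5 gives a short proof of Kugler's theorem, so both halves of Theorem A are proved here.

Section 6 is not needed for Theorem A. It recovers the finer statement [LSW, Theorem 7.6] and proves the analogue of Theorem A for the operator space projective tensor product, which appears to be new.

### Sources of the ideas

The weights below are Kakutani's [Ha, Solution 104]. Shulman [Sh] placed Kakutani's shift in the CAR algebra to show that the spectral radius is discontinuous on non-type I algebras. We use a version of that shift in several variables. Periodic weighted shifts in several variables were studied by Kribs [Kr]. Lemma 2 and the state in Lemma 3 follow Glimm [Gl]. Letting $A\odot B$ act on a space of operators comes from [LSW], and the eigenvector is modelled on radial eigenfunctions on trees.

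### Conventions

A C\*-algebra is *type I* if every nonzero quotient has a nonzero commutative hereditary C\*-subalgebra [Pe, §6.1]. This is equivalent to the other usual definitions. It is formally the strongest of them, so Theorem B does not rely on the hard part of that equivalence.

No separability or unit is assumed. Involutions are continuous, and $r$ denotes the spectral radius.

## 2. The eigenvector

Let $W$ be the set of finite words in the letters $1,\dots,d$, including the empty word $\varnothing$. Write $|w|$ for the length of $w$, and let $(\varepsilon_w)$ be the standard basis of $\ell^2(W)$.

For $n\ge1$, let $t_n$ be the reciprocal of the largest power of $2$ dividing $n$. The sequence begins $1,\frac12,1,\frac14,1,\frac12,1,\frac18$. Put $\tau_0=1$ and $\tau_n=t_1\cdots t_n$. Then
$$\tau_n=2^{-\lfloor n/2\rfloor-\lfloor n/4\rfloor-\cdots}\ge 2^{-n}.\tag{1}$$
Define weighted shifts on $\ell^2(W)$ by
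$$S_j\varepsilon_w=\sqrt{t_{|w|+1}}\;\varepsilon_{jw}\qquad(1\le j\le d).$$
Let $P_n$ be the projection onto the span of the words of length $n$.

**Lemma 1.** *Let $d\ge8$ and $|\lambda|\le1$. There are scalars $c_n$ with $c_0=1$ and $|c_n|\le(8/d)^{n/2}$ such that the bounded operator $T=\sum_n c_nP_n$ satisfies*
$$\sum_{j=1}^d\big(S_jTS_j^*+S_j^*TS_j\big)=\lambda T.\tag{2}$$

*Proof.* Set $t_0=c_{-1}=0$. On the range of $P_n$, the left side of (2) is multiplication by $t_nc_{n-1}+d\,t_{n+1}c_{n+1}$. In terms of $y_n=\tau_nc_n$, equation (2) therefore reads
$$d\,y_{n+1}=\lambda y_n-t_n^2\,y_{n-1}\qquad(n\ge0).$$
Define $y_n$ by this recurrence, starting from $y_{-1}=0$ and $y_0=1$. Put $\rho=\sqrt{2/d}$. Since $\rho^n+\rho^{n-1}\le2\rho^{n-1}=d\rho^{n+1}$, induction gives $|y_n|\le\rho^n$. By (1), $|c_n|\le(2\rho)^n=(8/d)^{n/2}$. ∎

## 3. The shifts occur in every non-type I algebra

**Lemma 2.** *Let $D\ne0$ be a C\*-algebra with no nonzero commutative hereditary subalgebra, and let $N\ge1$. There are contractions $u_1,\dots,u_N\in D$ and a nonzero hereditary subalgebra $D'\subset D$ such that*
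$$u_1b=b,\qquad u_k^*u_l\,b=\delta_{kl}\,b\qquad(b\in D').$$

*Proof.* Being noncommutative, $D$ contains an element $z$ with $\|z\|=1$ and $z^2=0$. Indeed, in an irreducible representation of dimension greater than one, some self-adjoint $s\in D$ is neither positive nor negative. Then $s_+Ds_-\ne0$, and each element of this set has square zero.

Put
$$v=z\,g(z^*z),\qquad g(t)=\max(t,\tfrac12)^{-1/2}.$$
Then $v^2=0$ and $e:=v^*v=\min(2z^*z,1)$. The hereditary subalgebra
$$D'=\{b\in D: eb=b=be\}$$
contains $(z^*z-\frac12)_+\neq0$. Since $ev=0$, the elements $u_1=e$ and $u_2=v$ settle the case $N=2$.

The algebra $D'$ satisfies the same hypothesis as $D$. If $(u_k)$ works for $D'\subset D$ and $(u'_l)$ works for $D''\subset D'$, then the products $u_ku'_l$ work for $D''\subset D$. This settles all powers of $2$. Discarding elements settles all $N$. ∎

**Lemma 3.** *Suppose $A$ is not type I, and let $d\geq1$. Then $A$ has a faithful representation on a Hilbert space $\ell^2(W)\oplus H'$ in which some $a_1,\dots,a_d\in A$ have the form $a_j=S_j\oplus a_j'$.*

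*Proof.* Faithfulness can be arranged at the end by adding a direct summand. So we may pass to a quotient and assume that $A$ satisfies the hypothesis of Lemma 2.

Let $X_m$ consist of $\varnothing$ and the words of length $2^m$. The binary expansion of $|w|$ gives each word a unique factorization
$$w=w_0w_1w_2\cdots,\qquad w_m\in X_m,$$
with almost all factors empty. Repeated use of Lemma 2 gives nonzero hereditary subalgebras $A=D_0\supset D_1\supset\cdots$ and contractions $u_{m,x}\in D_m$, for $x\in X_m$, with
$$u_{m,\varnothing}\,b=b,\qquad u_{m,x}^*u_{m,y}\,b=\delta_{xy}\,b\qquad(b\in D_{m+1}).\tag{3}$$

In a faithful representation, take a unit vector in the range of an element of $D_m$. Its vector state equals $1$ on $u_{k,\varnothing}$ for all $k<m$. A weak\* cluster point of these states equals $1$ on every $u_{k,\varnothing}$, and so is a state. Let $A$ act on its GNS space $H$, with cyclic unit vector $\xi$. The $u_{k,\varnothing}$ are contractions, so they all fix $\xi$. We can therefore define
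$$\xi_w=u_{0,w_0}u_{1,w_1}\cdots u_{k,w_k}\,\xi\qquad\text{for any sufficiently large }k.$$

Fix $m\geq1$. Each word is uniquely $\beta\omega$, where $|\beta|<2^m$ and $2^m$ divides $|\omega|$. For $|\beta|<2^m$, put
$$U_\beta=u_{0,\beta_0}\cdots u_{m-1,\beta_{m-1}}.$$
The first relation in (3) gives $\xi_\omega\in D_mH$ and $\xi_{\beta\omega}=U_\beta\xi_\omega$. The second, applied from the middle of the product outwards, gives $U_\alpha^*U_\beta=\delta_{\alpha\beta}$ on $D_mH$.

Taking $\omega=\varnothing$ and $m$ large shows that the $\xi_w$ are orthonormal. Identify $\xi_w$ with $\varepsilon_w$, so that $\ell^2(W)\subset H$. For every $m$ we then have
$$U_{\alpha'}U_\alpha^*\,\varepsilon_{\beta\omega}=\delta_{\alpha\beta}\,\varepsilon_{\alpha'\omega}.\tag{4}$$

Let $A_0$ be the C\*-algebra of those $a\in A$ for which both $a$ and $a^*$ leave $\ell^2(W)$ invariant. By (4), it contains
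$$\sum_{|\alpha|<2^m-1}\sqrt{t_{|\alpha|+1}}\;U_{j\alpha}U_\alpha^*.$$
Note that $t_{n+2^mk}=t_n$ for $0<n<2^m$. Hence this element sends $\varepsilon_w$ to $S_j\varepsilon_w$, unless $2^m$ divides $|w|+1$, in which case it sends $\varepsilon_w$ to $0$. Its restriction to $\ell^2(W)$ is thus within $2^{-m/2}$ of $S_j$ in norm.

Restriction to $\ell^2(W)$ is a $*$-homomorphism on $A_0$, so its range is closed. The range therefore contains each $S_j$. ∎

## 4. Proof of Theorem B

Take $d=8$. By Lemma 3, represent $A$ on $H=\ell^2(W)\oplus H'$ and $B$ on $K=\ell^2(W)\oplus K'$, with $a_j=S_j\oplus a_j'$ and $b_j=S_j\oplus b_j'$. Extend $(\varepsilon_w)$ to an orthonormal basis of $K$, and let $b^{\mathsf t}$ denote the transpose of $b$ in this basis. The formula
$$\Pi(a\otimes b)X=aXb^{\mathsf t}\tag{5}$$
defines a contractive representation of $A\otimes_\gamma B$ on the Banach space of bounded operators $X\colon K\to H$.

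Let $|\lambda|\le1$, and take $T\neq 0$ from Lemma 1. The matrix of $S_j$ is real, so $S_j^{\mathsf t}=S_j^*$. Thus (2) says that
$$\Pi(h)(T\oplus0)=\lambda\,(T\oplus0).$$
Hence $\lambda\in\operatorname{Sp}(h)$. Taking $\lambda=i$ gives $-1\in\operatorname{Sp}(h^2)=\operatorname{Sp}(h^*h)$. ∎

## 5. The type I direction

We use the classical method of compressing a simple module by a minimal projection, and claim no novelty for it. We need one standard fact.

> **(S)** Every proper left ideal $J$ of a unital symmetric Banach $*$-algebra is annihilated by a continuous state.

Theorem A needs only the textbook case of C\*-algebras. The general case follows from the Raikov–Pták theorem [BD, §41]:

> **(RP)** On a symmetric Banach $*$-algebra, $\nu(b)=r(b^*b)^{1/2}$ is a C\*-seminorm, and $r(b)\le\nu(b)$.

Indeed, $\nu(1-b)\ge r(1-b)\ge1$ for $b\in J$. Hahn–Banach then gives a functional $\psi$ with $\psi(1)=1$, $\psi|_J=0$ and $|\psi|\le\nu$. Such a functional is a state.

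**Proposition 4 (Kugler).** *If $A$ is a type I C\*-algebra and $B$ is a symmetric Banach $*$-algebra, then $C=A\otimes_\gamma B$ is symmetric.*

*Proof.* Adjoining units preserves both hypotheses, and $C$ is an ideal in the tensor product of the unitizations. So assume $A$ and $B$ are unital.

Let $\lambda\in\operatorname{Sp}(x^*x)$. Replacing $\lambda$ by $\bar\lambda$ if necessary, we may assume that $x^*x-\lambda$ is not left invertible. It then lies in a maximal left ideal $L$. The simple Banach module $E=C/L$ contains $\xi=1+L\ne0$, and $x^*x\xi=\lambda\xi$.

Let $Q$ be the quotient of $A$ that acts faithfully on $E$, and let $D\subset Q$ be a nonzero commutative hereditary subalgebra. We claim that $\dim D=1$. Otherwise $D$ contains nonzero elements $a,a'$ with $a'a=0$. For $c\in Q$, the element $aca'\in D$ has square zero, so it is zero. Thus $aCa'E=0$. By simplicity $Ca'E=E$, so $a=0$, a contradiction.

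Hence $D=\mathbb Ce$ for a projection $e$, and $eae=\varphi(a)e$ defines a state $\varphi$ of $A$. Choose $0\ne\eta\in eE$, and let $R=\varphi\otimes\mathrm{id}\colon C\to B$. Checking on elementary tensors gives
$$ey\eta=R(y)\eta\qquad(y\in C).$$
By (S), some state $\psi$ of $B$ vanishes on $\{b:b\eta=0\}$. The product state $f=\varphi\otimes\psi=\psi\circ R$ therefore vanishes on every element of $C$ that annihilates $\eta$.

By simplicity, choose $y,z\in C$ with $y\eta=\xi$ and $z\xi=\eta$. Then $f(zy)=f(1)=1$, so $f(y^*y)>0$ by Cauchy–Schwarz. Also $y^*(x^*x-\lambda)y$ annihilates $\eta$, so
$$\lambda f(y^*y)=f\big((xy)^*xy\big)\ge0.$$
Thus $\lambda\ge0$. ∎

Theorem B and Proposition 4 together prove Theorem A.

## 6. Other tensor norms

### Schatten-class tensor products

Represent $A$ and $B$ faithfully on $H$ and $K$. Formula (5) defines an action $\Pi_p$ of $A\odot B$ on the Schatten class $\mathcal S_p(K,H)$, where $\mathcal S_\infty$ means the compact operators. For conjugate exponents $p,q$, the algebra $A\otimes_{p,q}B$ of [LSW] is the completion of $A\odot B$ in the cross norm
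$$\max\big(\|\Pi_p(x)\|_{\rm cb},\ \|\Pi_q(x)\|_{\rm cb}\big).$$
Any faithful representations may be used in this definition; see the remark below.

**Theorem C** ([LSW, Theorem 7.6]). *Let $1\le p<2<q\le\infty$ be conjugate. For a C\*-algebra $A$, the following are equivalent.*

1. *$A$ is type I.*
2. *$A\otimes_\gamma B$ is symmetric for every symmetric Banach $*$-algebra $B$.*
3. *$A$ is rigidly symmetric.*
4. *There is a non-type I C\*-algebra $B$ such that $\operatorname{Sp}_{A\otimes_{p,q}B}(x^*x)\subset[0,\infty)$ for all $x\in A\odot B$.*

*Proof.* Proposition 4 gives 1⇒2, and 2⇒3 is trivial. The homomorphism $A\otimes_\gamma B\to A\otimes_{p,q}B$ can only shrink spectra, which gives 3⇒4.

For 4⇒1, suppose that neither $A$ nor $B$ is type I, and repeat Section 4 with a larger $d$. If $q<\infty$, choose $d$ with $d(8/d)^{q/2}<1$, which is possible because $q>2$. Then
$$\|T\|_q^q=\sum_n d^n|c_n|^q<\infty.$$
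If $q=\infty$, take $d=9$, so that $T$ is compact. In either case the eigenvector $T\oplus0$ for $\lambda=i$ lies in $\mathcal S_q(K,H)$, on which $A\otimes_{p,q}B$ acts boundedly. So $h\in A\odot B$ satisfies $-1\in\operatorname{Sp}_{A\otimes_{p,q}B}(h^*h)$. ∎

**Remark.** We do not need to quote from [LSW] that the norm is independent of the representations. Suppose it is defined using another faithful pair $\pi_0,\sigma_0$. The cb norm on $\mathcal S_q$ for that pair dominates the operator norm for the infinite multiples $\pi_0^\infty,\sigma_0^\infty$ [Pi, Chapter 1]. By weak containment, every finite-dimensional compression of our representation of $A$ is a pointwise limit of compressions of $\pi_0^\infty$, and likewise for $B$. Finite matrices are dense in $\mathcal S_q$, so the action used above is contractive for that norm too.

### The operator space projective tensor product

For C\*-algebras $A$ and $B$, the operator space projective tensor product $A\widehat\otimes B$ is a Banach $*$-algebra [Km]. Its norm dominates the Haagerup norm [ER, Chapter 9]. Jain and Kumar [JK] proved that it is symmetric when one factor is subhomogeneous. It was claimed in [KR, Theorem 2.1] that it is always symmetric. The correct statement is the following.

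**Theorem D.** *$A\widehat\otimes B$ is symmetric if and only if $A$ or $B$ is type I.*

*Proof.* The proof of Proposition 4 applies unchanged. It needs only that the slice map $R$ is bounded and that $A\widehat\otimes B$ is an ideal in the product of the unitizations. These hold because states are completely bounded and a C\*-algebra is completely complemented in its unitization.

Now suppose neither algebra is type I. Take $a_j,b_j$ from Lemma 3 with $d=3$. Replace $a_j$ by $g(\sum_k a_ka_k^*)a_j$, where $g(t)=\max(t,1)^{-1/2}$, and do the same for $b_j$. Since $\sum S_jS_j^*\le1$, the restrictions to $\ell^2(W)$ are unchanged, and now
$$\sum_j a_ja_j^*\le1,\qquad\sum_j b_jb_j^*\le1.$$

Put $x=\sum_j a_j^*\otimes b_j$. In any pair of commuting representations of $A$ and $B$, it acts as $\sum_j b_ja_j^*$, a contractive row times a contractive column. So every C\*-seminorm of $x$ is at most $1$. If $A\widehat\otimes B$ were symmetric, (RP) would give $r(x)\le1$.

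Let $V\colon K\to H$ reverse words on $\ell^2(W)$ and vanish on $K'$. By Cauchy–Schwarz, the functional
$$F(a\otimes b)=\langle aVb\,\varepsilon_\varnothing,\varepsilon_\varnothing\rangle$$
is contractive for the Haagerup norm, and hence on $A\widehat\otimes B$. By (1),
$$F(x^n)=\sum_{j_1,\dots,j_n}\big\langle VS_{j_1}\cdots S_{j_n}\varepsilon_\varnothing,\ S_{j_n}\cdots S_{j_1}\varepsilon_\varnothing\big\rangle=3^n\tau_n\ge(3/2)^n.$$
Thus $r(x)\ge3/2$, and $A\widehat\otimes B$ is not symmetric. ∎
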